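# Harmonic diffeomorphisms from parabolic surfaces onto negatively curved surfaces of arbitrary topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet, Rodríguez and Rosenberg proved that every complete hyperbolic surface of finite topology carries a parabolic entire minimal graph, and is therefore the image of a parabolic Riemann surface under a harmonic diffeomorphism. We prove the second conclusion for arbitrary topology and for variable curvature that may decay to zero. We extend the first conclusion to quadratically decaying curvature, and show that it fails for a hyperbolic surface of infinite topology. We also disprove their conjecture that no harmonic diffeomorphism maps the disc onto a complete parabolic plane.

## 1. Introduction

Throughout, $(M,g)$ is a smooth, complete, connected, oriented, noncompact surface with curvature $K$, and $r$ is the distance from a point $o\in M$.

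A surface is *parabolic* if there are compactly supported Lipschitz functions, equal to $1$ on a fixed disc, with arbitrarily small Dirichlet integral. This is a conformal property. It holds for complete surfaces with at most quadratic area growth [Gr].

An *entire minimal graph* is the graph of a solution $u:M\to\mathbb R$ of
$$\operatorname{div}V_u=0,\qquad V_u=\nabla u/\sqrt{1+|\nabla u|^2}.\tag{MSE}$$
Its projection to $M$ is a harmonic diffeomorphism.

**Previous results.** Parabolic entire minimal graphs were constructed:

- over $\mathbb H^2$, by Collin and Rosenberg [CR];
- over simply connected $M$ with $K\le-\kappa<0$, by Gálvez and Rosenberg [GR], who asked whether $K<0$ suffices;
- over every $M$ of finite topology with $K\equiv-1$, by Mazet, Rodríguez and Rosenberg [MRR, Theorem 19].

To my knowledge these are the most general existence results for harmonic diffeomorphisms from parabolic surfaces onto complete nonparabolic ones. For ideal hyperbolic polygons and crowned surfaces of finite type, see [HTTW, Gu].

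**New results.** Say that $M$ *has a cusp* if some nontrivial free homotopy class contains arbitrarily short loops. Our hypothesis is:

**(H)** $K\le0$ everywhere, and $K\le-1/(r^2\log r)$ outside a compact set. If $M$ has a cusp, then also $K\le-1/r^2$ outside a compact set.

**Theorem A.** *If $M$ satisfies (H), there is a harmonic diffeomorphism from a parabolic Riemann surface onto $M$. In particular this holds whenever $K\le-\kappa<0$, with no restriction on the genus or the ends.*

No lower curvature bound is needed. The rate $1/(r^2\log r)$ is Milnor's threshold [Mi]: a rotationally symmetric plane satisfying the reverse inequality near infinity is itself parabolic. The case of general $K\le0$ is not settled here.

The next theorem contains all three results listed above.

**Theorem B.** *If $M$ has finite topology, $K\le0$, and $K\le-3/r^2$ outside a compact set, then $M$ carries a parabolic entire minimal graph.*

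Finite topology cannot be dropped from Theorem B, so Theorem A cannot be proved with entire minimal graphs:

**Theorem C.** *There is a complete nonparabolic surface with $K\equiv-1$ on which every entire solution of (MSE) is constant.*

Finally, the conjecture stated in the introduction of [MRR] is false.

**Theorem D.** *There is a complete parabolic metric $g$ on $\mathbb R^2$ with an entire minimal graph that is conformally the unit disc. In particular, there is a harmonic diffeomorphism from the disc onto $(\mathbb R^2,g)$.*

The idea of enlarging a polygon while barely changing the solution comes from [CR]. Our flat models are suggested by the half-plane descriptions of harmonic maps in [HTTW, Gu], which build on work of Minsky and Wolf. The main new ingredients are a locally finite ideal triangulation of $M$ and energy estimates that are uniform in the widths of the flat model.

## 2. Ideal triangulations

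In Sections 2–5, $M$ satisfies (H). Let $N$ be its universal cover, $\Gamma$ the deck group and $\tilde o$ a lift of $o$. We also regard $r$ as a function on $N$.

We use standard facts about Hadamard surfaces [BGS, EO]. The Busemann function $b_\xi$ of $\xi\in\partial N$ is defined up to a constant. It is convex and $C^2$, has unit gradient, and decreases towards $\xi$.

**Lemma 1.** *Given $p\in N$ and $\theta>0$, every geodesic segment missing a sufficiently large ball about $p$ subtends an angle less than $\theta$ at $p$.*

*Proof.* Put $k(t)=1/(t^2\log t)$. There is $L$ such that, when $t=d(p,q)$ is large, $B(q,L)$ contains a unit ball on which $K\le-k(2t)$. Unit balls have area at least $\pi$.

The map $\exp_p$ does not decrease distances. Hence a sector of angle $\theta$ at $p$ contains pairwise disjoint balls of radius $L$, at least $c\theta j$ of which are centred at distance $2Lj$ from $p$, for each large $j$. Since $\sum jk(4Lj)=\infty$, every such sector of large radius has $\int|K|>\pi$. By Gauss–Bonnet it cannot lie in a geodesic triangle. ∎

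This is the visibility axiom of [EO]. It implies that any two distinct ideal points are joined by a geodesic, and hence that $b_\xi\to+\infty$ along every ray not ending at $\xi$.

If the geodesic $e$ joins $\xi$ to $\xi'$, put
$$\beta_e=b_\xi+b_{\xi'}-\min(b_\xi+b_{\xi'}).$$
This function is convex and nonnegative, and it vanishes exactly on the geodesics joining $\xi$ to $\xi'$. Let $\gamma,\gamma'$ be the rays from $p$ to $\xi,\xi'$. Then $0\le\beta_e(\gamma(t))\le\beta_e(p)-2t+d(\gamma(t),\gamma'(t))$. Therefore
$$\beta_e(p)\to\infty\quad\text{as the angle subtended by }e\text{ at }p\text{ tends to }0.\tag{1}$$

Call $\xi$ *escaping* if $r(\gamma(t))\ge t-C$ along a ray $\gamma$ to $\xi$. A geodesic $e$ with an escaping endpoint enters $\{K<0\}$, so it bounds no flat strip. It is therefore determined by its endpoints, and $\beta_e>0$ off $e$.

A *spike* at an escaping point $\xi$ is the part of $\{s\ge0\}$, where $s=-b_\xi$, lying between two geodesics that end at $\xi$. The rays to $\xi$ give $C^1$ coordinates in which
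$$g=ds^2+G(s,\tau)^2d\tau^2,\qquad G_{ss}=-KG,\qquad G_s\le0,\qquad |r-s|\le C.$$
Suppose that $y(s)>0$ is bounded and $y''\le-Ky$ for $s\ge s_0$. For large $C$, the function $G-Cy$ is bounded, negative at $s_0$, and convex wherever it is positive. Hence $G\le Cy$. Taking $y=(\log s)^{-3/4}$, $s^{-3/5}$ and $s^{-6/5}$ gives
$$\begin{aligned}
G&\le C(\log(2+s))^{-3/4}&&\text{always},\\
G&\le C(1+s)^{-3/5}&&\text{if }K\le-1/r^2\text{ near infinity},\\
G&\le C(1+s)^{-6/5}&&\text{if }K\le-3/r^2\text{ near infinity}.
\end{aligned}\tag{2}$$

**Proposition 2.** *$N$ has a locally finite $\Gamma$-invariant tessellation by ideal geodesic triangles, and $\Gamma$ acts freely on its edges and triangles. Every vertex $\xi$ is escaping, and its stabiliser preserves $b_\xi$.*

*Proof.* **The vertices.** Choose distinct minimising rays $\alpha_1,\alpha_2,\dots$ from $o$ in $M$, possibly finitely many, that are dense among all such rays. Let $\Xi$ be the set of endpoints of their lifts. These points are escaping. For $\xi\in\Xi$, the function $b_\xi$ attains its minimum over $\Gamma\tilde o$ at the initial point of the lifted ray. So an element fixing $\xi$ cannot change $b_\xi$ by a nonzero constant.

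The set $\Xi$ is dense in $\partial N$. Indeed, let $x_j\to\zeta\in\partial N$, and let $\gamma_j\tilde o$ be an orbit point nearest to $x_j$. If $\gamma_j=\gamma$ along a subsequence, the ray from $\gamma\tilde o$ to $\zeta$ projects to a minimising ray, so $\zeta\in\overline\Xi$. Otherwise, consider the segment $[\gamma_j\tilde o,x_j]$ and the lift of $\alpha_1$ from $\gamma_j\tilde o$. Both stay at distance at least $\frac12d(\tilde o,\gamma_j\tilde o)\to\infty$ from $\tilde o$. By Lemma 1, the endpoints of these lifts converge to $\zeta$.

**A forest.** The *tails* $\alpha_i([i,\infty))$ are disjoint and locally finite. Take an ordinary locally finite triangulation of $M$ whose 1-skeleton $\mathcal G$ contains the tails, and whose lifted simplices have diameter at most $1$.

If $F$ is a finite set of vertices, every infinite component of $\mathcal G\setminus F$ meets a tail. To see this, join $o$ by minimising segments to a divergent sequence in the component. These segments subconverge to a minimising ray, which can be approximated by some $\alpha_i$. Thus the component is joined to a tail outside any given ball.

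We can therefore choose finite connected vertex sets $F_1\subset F_2\subset\cdots$ exhausting $\mathcal G$ such that:

- $F_1$ meets a tail;
- all components of $\mathcal G\setminus F_n$ are infinite;
- each vertex outside $F_n$ and adjacent to it is joined to a tail within $F_{n+1}\setminus F_n$.

Each component of $F_{n+1}\setminus F_n$ then meets a tail. Partition these components, and $F_1$, into trees each containing exactly one tail vertex. Together with the tails they form a spanning forest. Each of its components is a tail with a finite tree attached at each vertex.

Lift everything to $N$. Each vertex $v$ starts a unique infinite simple path $\pi_v$ in the forest, ending at some $\xi(v)\in\Xi$. A compact set meets only finitely many of the $\pi_v$.

**Straightening.** For an edge $vv'$ put $\Pi_{vv'}=\pi_v\cup vv'\cup\pi_{v'}$. If $\xi(v)\ne\xi(v')$, call the geodesic joining these points a *chord*. Chords do not cross. Otherwise they would have four distinct linked endpoints, while the corresponding arcs $\Pi$ would be disjoint.

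Fix $p\in N$ and $\theta>0$. Since $\Xi$ is dense, there are finitely many lifted tails such that every path outside a large ball, with visual diameter at least $\theta$ from $p$, meets three of them. But $\Pi_{vv'}$ meets at most two lifted tails. Hence its visual diameter tends to $0$ as $vv'\to\infty$. In particular, the chords are locally finite.

Suppose that $p$ lies on no chord. Assign to each oriented edge $vv'$ the signed angle in $(-\pi,\pi)$ from $\xi(v)$ to $\xi(v')$, seen from $p$. Along a distant edge loop winding once around $p$, these angles sum to $2\pi$. Their sum around some 2-simplex is therefore nonzero, so $p$ lies inside an ideal triangle bounded by three chords. No chord enters this triangle, since it would cross a side. Thus the chords tessellate $N$.

Finally, an element preserving a triangle or an edge has a power that preserves an edge and the Busemann functions of its endpoints. This power fixes a point of $N$, so it is trivial, and $\Gamma$ is torsion free. ∎

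## 3. Harmonic diffeomorphisms onto polygons

### Polygons and flat models

Project the tessellation to $M$. A *polygon* $P$ is a connected surface obtained from finitely many of its triangles by gluing some of the pairs of sides that coincide in $M$. Unglued sides are *boundary edges*. The interior $P^\circ$ is an open subset of $M$. Every edge separates $N$, so the universal cover $\tilde P$ is a closed convex union of triangles in $N$, and $\pi_1P\subset\Gamma$.

The corners of the triangles form finitely many fans, one for each end of $P$. A fan is either *linear*, running between two boundary edges, or *cyclic*. On an end made of $m$ corners we use spike coordinates $(s,\tau)$, with $s\ge0$ and with the edges at $\tau=0,2,\dots,2m$. We take the ends disjoint and extend $s$ by $0$ to the rest of $P$.

On a cyclic end, $\tau$ is periodic and $s$ is well defined by Proposition 2. Its level loops are essential, and by (2) their lengths tend to zero. So $M$ has a cusp, and the second bound in (2) applies. Thus
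$$\int_0^\infty\frac{\sup_\tau G^2}{1+s}\,ds<\infty\ \text{ on every end},\qquad\int_0^\infty\sup_\tau G^2\,ds<\infty\ \text{ on cyclic ends}.\tag{3}$$

Give each edge $e$ of $P$ a weight $w_e\in[1,\infty]$, finite if $e$ is interior. Build a surface $X(P,w)$ as follows.

- For each side $e$ of each triangle $T$, take a flat strip $e\times[0,w_e]$, or a half-plane if $w_e=\infty$. Its coordinates are $(x,y)$, where $x$ is arclength on $e$.
- Normalise the Busemann functions of the vertices of $T$ so that $b_i+b_j=0$ on the side $ij$. Glue the three lines $y=0$ into a tripod, by identifying points with the same value $b_i\le0$ on the two sides at the $i$-th vertex.
- For each interior edge $e$, glue the two lines $y=w_e$ by the identity of $e$.

The result is a Riemann surface with a flat metric. It has one cone point $z_T$, of angle $3\pi$, for each triangle. The unit disc about $z_T$ does not depend on $w$. Let $U_T$ be the concentric disc of radius $1/2$.

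We choose the ends of $P$ deep enough to miss the points $b_i=0$ of the sides. The corresponding parts of $X(P,w)$ are then products $[0,\infty)\times I$, with flat coordinates $(s,t)$, where $I$ is an interval or a circle.

Let $c(x,y)=x\in e$ be the collapsing map. It is multivalued on the tripods, which will not matter. All maps are lifted to $\pi_1P$-equivariant maps into $N$. Expressions such as $d(f,c)$ and $\beta_e\circ f$ refer to these lifts. We write $|B|$ for area.

**Proposition 3.** *Suppose that $w_e=\infty$ on all boundary edges, and put $X=X(P,w)$. Then $X$ is parabolic, and there is an orientation-preserving harmonic diffeomorphism $f:X\to P^\circ$ with the following properties, where $C$ depends on $P$ but not on $w$.*

*(a) $\int_B|df|^2\le C+2|B|$ for every compact $B\subset X$.*

*(b) $\int_0^{w_e}\sup_x\beta_e(f(x,y))\,dy\le C$ on every strip.*

*(c) $d(f,c)\le v$ almost everywhere, for some $v\in W^{1,2}_{\rm loc}(X)$ with $\int_X|\nabla v|^2\le C$ and $v\le C$ on each $U_T$.*

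*Moreover, any equivariant harmonic map $\tilde X\to N$ that satisfies (c), with any constant, equals $f$.*

We use the following classical theorem [Ha, SY, JS].

> Let $\Sigma$ be a compact Riemann surface with smooth boundary, $D$ a compact surface with $K\le0$ and smooth strictly convex boundary, and $h:\Sigma\to D$ a smooth diffeomorphism. Then $h$ is homotopic, relative to the boundary, to a smooth harmonic map, and this map is a diffeomorphism of the interiors.

### Proof of Proposition 3

The surface $X$ is complete and consists of finitely many strips and half-planes. It has at most quadratic area growth, so it is parabolic.

For large $R$, let $X^R$ be the surface obtained by replacing the infinite weights by $R$. Put $Z=\{s\le R+1\}\subset X^R$. Constants $C$ below depend only on $P$.

**Step 1: a comparison map.** We construct a $C^1$ diffeomorphism $h:X^R\to P$ with
$$s\circ h=s,\qquad d(h,c)\le C,\qquad\int_Z(|dh|^2-1)\le C.\tag{4}$$

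Fix a $C^1$ diffeomorphism $H:X(P,\mathbf 1)\to P$ that equals $c$ on the lines $y=1$ and is $(s,t)\mapsto(s,\tau=t)$ on the ends. To obtain it, extend these prescriptions over tubular neighbourhoods of the edges and then over the remaining compact discs.

Choose diffeomorphisms $q_e$ from the $y$-intervals of $X^R$ onto $[0,1]$, with $0<q_e'\le1$ and $q_e(y)=y$ for $y\le1-\delta$. Put $h_0(x,y)=H(x,q_e(y))$.

Consider first the part outside the ends. Where $y\le1-\delta$, the energy is at most that of $H$ on a fixed compact set. Where $y\ge1-\delta$, we have $|\partial_yh_0|^2\le Cq_e'$, which has bounded integral. There we also have $|\partial_xh_0|\to1$ uniformly as $\delta\to0$. So if $\delta$ is small enough, depending on the widths, this part contributes at most $C$ to the integral in (4).

On an end, $h_0(s,t)=(s,\tau_0(t))$, with $0<\tau_0'\le1$ and $\int\tau_0'\,dt=2m$. Every map of the form $(s,\tau(s,t))$ has energy density $1+G^2|\nabla\tau|^2$. By (3), we may keep $h=h_0$ on cyclic ends.

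On a linear end, $t\in[0,L]$ with $L\ge2R$. Extend the graph of $\tau_0$ by point reflections in its endpoints, and replace $\tau_0$ by
$$\tau(s,t)=\frac12\int_{-1}^1\tau_0(t+\lambda(s)a)\,da.$$
Here $\lambda$ is smooth and vanishes near $0$, with $0\le\lambda'\le1$ and $\lambda(s)=s-1$ for $s\ge2$. The values at $t=0$ and $t=L$ are unchanged. For $s\le R+1$,
$$0<\tau_t\le\min(1,3m/\lambda),\qquad|\tau_s|\le\tau_t.$$
Hence $\int_0^L|\nabla\tau|^2dt\le C/(1+s)$, and (3) gives the integral bound in (4). The bound on $d(h,c)$ holds because $G$ is bounded.

**Step 2: Dirichlet problems.** Cut off the ends of $P$ and round the corners, to get a smooth compact domain $D$ with $\{s\le R\}\subset D\subset\{s<R+1\}$. After a $C^1$-small perturbation supported in $\{s<R+1\}$, we may assume that $h$ is smooth near $\Sigma=h^{-1}(D)$. The inequalities in (4) persist, and $s\circ h=s$ still holds at level $R+1$.

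We make $\partial D$ convex by a conformal change. Put $\phi(t)=e^{-3/(1-t)}$ for $t<1$ and $\phi(t)=0$ otherwise. Then $\phi''\ge|\phi'|\ge\phi$ on $[0,\infty)$. Let $\rho=d(\cdot,\partial D)$ and let $k_g$ be the geodesic curvature of $\partial D$. Choose a smooth function $a>0$ on $D$ with $a|\phi'(0)|+k_g>0$ on $\partial D$. Since $k_g=0$ on $\{s<R\}$, we can take $a=1/R$ on $\{s\le R-1\}$. Put
$$\sigma=\epsilon\,a\,\phi(\rho/\epsilon),\qquad g'=e^{2\sigma}g.$$
For small $\epsilon$ we have $\Delta\sigma=a\phi''/\epsilon+O(|\phi'|+\phi)\ge0$. So $g'$ has nonpositive curvature, and $\partial D$ is strictly convex for $g'$. Taking $\epsilon$ smaller, we also ensure that $0\le\sigma\le1$ and that the energy of $h|_\Sigma$ increases by at most $1$. On $\{s<R-1\}$ we have $\|\sigma\|_{C^1}=O(1/R)$.

Let $f_R:\Sigma\to(D,g')$ be the harmonic map given by the classical theorem. Extend it by $h$ to $Z$. We measure derivatives with $g'$ on $\Sigma$ and with $g$ elsewhere.

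**Step 3: uniform estimates.** Let $v_R$ be the distance between the lifts of $f_R$ and $h$ in $(\tilde D,g')$. Along the geodesic homotopy from $f_R$ to $h$, the energy $E=\int_\Sigma|d(\cdot)|^2$ satisfies $E'(0)=0$. By the second variation formula, $E''\ge2\int|\nabla v_R|^2$. Thus
$$\int_Z(|df_R|^2-1)+\int_\Sigma|\nabla v_R|^2\le\int_Z(|dh|^2-1)\le C.\tag{5}$$

Each strip meets $Z$ in a rectangle, of some length $l$ in the $x$-direction. Normalise the Busemann functions $b_\xi,b_{\xi'}$ of the endpoints of $e$ to vanish at the middle of this range. Then $f_R$ maps the two vertical sides into $\{b_\xi=-l/2\}$ and $\{b_{\xi'}=-l/2\}$. Let $\Lambda(y)$ be the length of the image of the horizontal segment at height $y$. Busemann functions are 1-Lipschitz and $g'\ge g$, so
$$\Lambda(y)-l\ge\sup_x\beta_e(f_R(x,y))\ge0.$$
On the rectangle,
$$\int(|df_R|^2-1)=\int\Big(|\partial_yf_R|^2+(|\partial_xf_R|-1)^2\Big)+2\int(\Lambda(y)-l)\,dy.$$
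Every term on the right is nonnegative. So (5) gives (a) and (b) for $f_R$ on $Z$, and also $\int|\nabla v_R|^2\le C$.

By Bochner's formula, the energy density of $f_R$ is subharmonic in each conformal chart inside $\Sigma$. So (a) gives local Lipschitz bounds. In particular, the oscillation of $f_R$ on $U_T$ is at most $C$. With (b), this gives $\beta_e(f_R(z_T))\le C$ for all three sides $e$ of $T$.

The closed convex subset of $N$ defined by these three inequalities is compact. Otherwise it would contain a ray. Some side $e$ of $T$ has both endpoints different from the endpoint of that ray, and $\beta_e\to\infty$ along it, a contradiction.

So $f_R(U_T)$ and $h(U_T)$ lie in a fixed compact convex part of $\tilde P$, which is contained in $\tilde D$ for large $R$. Hence $v_R\le C$ on $U_T$. Also $d(f_R,c)\le v_R+C$.

Let $R\to\infty$. The Christoffel symbols of $g'$ converge to those of $g$, uniformly on compact subsets of $P$. By the Lipschitz bounds and elliptic estimates, a subsequence of $f_R$ converges in $C^1_{\rm loc}(X)$ to a $g$-harmonic map $f:X\to P$. Properties (a)–(c) follow from Fatou's lemma and weak compactness in $W^{1,2}_{\rm loc}$.

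**Step 4: the image contains $P^\circ$.** Let $p$ be an interior point of $\tilde P$, and let $C$ be the constant in (b). By local finiteness, Lemma 1 and (1), only finitely many edges have $\beta_e(p)\le C$. So there is a finite ideal polygon $Q\subset\tilde P$, made of our triangles and containing $p$ in its interior, such that each side $e$ either lies in $\partial\tilde P$ or has $\beta_e(p)>C$.

In the first case $w_e=\infty$ and $\beta_e(p)>0$. In the second, $w_e\ge1$. In either case (b) provides a horizontal line, in the strip of $e$ on the side of $Q$, along which $\beta_e\circ f<\beta_e(p)$.

At a vertex of $Q$, two of these lines bound a half-strip $[0,\infty)\times I$ with $I$ compact, on which $v$ has finite Dirichlet integral. By Cauchy–Schwarz, the mean of $v$ over $\{s\}\times I$ is $O(\sqrt s)$. Its oscillation is bounded for all $s$ outside a set of finite measure. So by (c), there are arbitrarily large $s_0$ for which $f(\{s_0\}\times I)$ lies in the horodisc $\{s\ge s_0/2\}$. Choose $s_0$ so that this horodisc misses $p$.

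These vertical segments and horizontal lines form a closed curve in $\tilde X$. Compare its image with the curve formed by the sides of $Q$ and the corresponding horocyclic arcs, which winds once around $p$. Corresponding pieces lie in a common convex set missing $p$, namely $\{\beta_e<\beta_e(p)\}$ or a horodisc. So the geodesic homotopy between the two curves avoids $p$. Since $\tilde X$ is simply connected, $p\in f(\tilde X)$.

**Step 5: $f$ is a diffeomorphism.** Its Jacobian $J_f$ is nonnegative, and by Step 4 it is not identically zero. In conformal coordinates, harmonicity gives an equation $\partial_{\bar z}f_z=\mu f_z$ with $\mu$ smooth. So $f_z$ is locally a holomorphic function times a nonvanishing factor, and its zeros are isolated and of positive index. It is a locally uniform limit of the nonvanishing functions $(f_R)_z$, so it has no zeros.

Near a zero of $J_f$, the function $\omega=\log|f_z/f_{\bar z}|\ge0$ is smooth. The Bochner identities [SY] give $\Delta\omega=-2K(f)J_f\le C'\omega$. By the strong maximum principle the zero set of $J_f$ is open, and hence it is empty.

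Thus $f$ is a local diffeomorphism, and so it takes values in $P^\circ$. It is injective: a value taken at two points would also be taken near both by $f_R$ for large $R$.

**Step 6: uniqueness.** Let $f'$ be a competitor, with majorant $v'$. The function $\delta=d(f,f')$ is subharmonic on $X$, and $0\le\delta\le v+v'$.

Since $X$ is parabolic and has finite topology, each end is conformally $S^1\times[0,\infty)$. The mean of $\delta$ over $S^1\times\{t\}$ is convex in $t$ and is $O(\sqrt t)$, so it is bounded. By the mean value inequality $\delta$ is bounded, and by parabolicity it is constant.

Let $W$ be the velocity of the geodesic from $f(z)$ to $f'(z)$, parametrised on $[0,1]$. Let $J_1,J_2$ be the Jacobi fields obtained by varying $z$ in the coordinate directions. Then
$$0=\tfrac12\Delta\delta^2=\sum_i\int_0^1\big(|J_i'|^2-K|W\wedge J_i|^2\big).$$
Choose $z$ with $K(f(z))<0$. The vectors $J_1(0),J_2(0)$ are independent, so $W=0$. Hence $f'=f$. ∎

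## 4. Proof of Theorem A

**Lemma 4.** *Let $P,w,X,f$ be as in Proposition 3. Form $P'$ by gluing a boundary edge $e$ of $P$ to a new triangle or to another boundary edge. Give $e$ a finite weight $L$, keep the other weights, and give new boundary edges infinite weight. Let $f^L$ be the map of Proposition 3 for these data. Then $f^L\to f$ smoothly on compact subsets of $X$ as $L\to\infty$.*

*Proof.* For large $L$, a given compact subset of $X$ is naturally a subset of the new flat surface. The maps $f^L$ satisfy (a) and (c) with a constant independent of $L$. So every sequence has a subsequence converging smoothly to a $\pi_1P$-equivariant harmonic map $\tilde X\to N$ that satisfies (c). By uniqueness, the limit is $f$. ∎

The dual graph of the triangulation of $M$ is connected and locally finite. Starting with one triangle and gluing one edge at a time, we obtain polygons $P_n$ whose interiors increase to $M$. If the sequence is finite, Proposition 3 finishes the proof. Assume that it is infinite.

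We choose the weights inductively. The map of Proposition 3 transports the complex structure of the flat surface to a parabolic complex structure $j_n$ on $P_n^\circ$. The inclusion $(P_n^\circ,j_n)\to(M,g)$ is harmonic.

Fix a closed disc $B\subset P_1^\circ$. Given $j_n$, choose a compactly supported function $\chi_n$ on $P_n^\circ$, equal to $1$ on $B$, with $j_n$-Dirichlet integral less than $1/n$. Choose a compact set $L_n\subset P_n^\circ$ containing $L_{n-1}$, the support of $\chi_n$, and
$$\{p:\ r(p)\le n,\ d(p,M\setminus P_n^\circ)\ge1/n\}.$$
By Lemma 4, we can take the next weight so large that

- $\|j_{n+1}-j_n\|_{C^n(L_n)}<2^{-n}$, and
- for every $i\le n$, the $j_{n+1}$-Dirichlet integral of $\chi_i$ is still less than $1/i$.

The $j_n$ converge smoothly on compact sets to a complex structure $j$ on $M$. Harmonicity of the identity $(M,j)\to(M,g)$ passes to the limit. Each $\chi_i$ has $j$-Dirichlet integral at most $1/i$, so $(M,j)$ is parabolic. ∎

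## 5. Proof of Theorem B

We use two facts recorded for general Riemannian surfaces in [MRR, Theorem 5 and Lemma 6]. Write $\nu$ for the outer unit normal.

- Uniformly bounded solutions of (MSE) subconverge smoothly on compact sets.
- If the normal trace $V_u\cdot\nu$ equals $\varepsilon\in\{\pm1\}$ on a geodesic boundary arc, then $u\to\varepsilon\infty$ there, and $V_u$ extends continuously with value $\varepsilon\nu$.

By (2), polygons now have finite area. Choose a polygon $P_0$ with $\pi_1P_0=\Gamma$. If $P_0=M$, take $u=0$. Otherwise $N\setminus\tilde P_0$ consists of half-planes, permuted freely by $\Gamma$ with finitely many orbits. Let $O$ be the union of their closed ideal arcs. Each endpoint of an arc belongs to two arcs, so $O$ is open.

Cut off the linear ends of $\tilde P_0$ equivariantly along geodesic segments. This leaves a closed convex invariant set $A$ whose closure misses $O$. By Lemma 1, locally uniformly in $\xi\in O$,
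$$b_\xi(x)\ge b_\xi(\tilde o)+d(\tilde o,x)-C\qquad(x\in A\cup\Gamma\tilde o).\tag{6}$$
Hence points of $O$ are escaping, and (2) holds locally uniformly for them.

Put $\ell(\xi,\eta)=\min(b_\xi+b_\eta)$. If Busemann functions are normalised at $\tilde o$, then $\ell$ is continuous off the diagonal, by visibility. By (1), it tends to $-\infty$ at the diagonal.

A *configuration* is an invariant set $S=S_+\sqcup S_-\subset O$, together with an equivariant choice of Busemann functions. We require that $S$ be finite modulo $\Gamma$, that it contain the endpoints of the arcs, and that signs alternate. Joining consecutive points by geodesics gives a domain $P\subset M$ made of finitely many ideal triangles. The configuration is *balanced* if $\ell=0$ for consecutive points and $\ell>0$ for all other pairs of opposite signs.

**Step 1: balanced configurations carry parabolic graphs.** Put
$$\psi_-=\max_{\xi\in S_+}(-b_\xi),\qquad\psi_+=\min_{\eta\in S_-}b_\eta,\qquad\psi=\int\operatorname{median}(\psi_-,\lambda,\psi_+)\,d\mu(\lambda),$$
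where $\mu$ is the standard Gaussian measure. By (6), the extrema are locally finite. All three functions are 1-Lipschitz and descend to $M$. We have $\psi_-<\psi_+$ on $P^\circ$, and $\psi_\pm=-b_\xi$ on a side with endpoint $\xi\in S_+$.

Let $Y$ be $\nabla\psi$ rotated by a right angle. It is weakly divergence free, its normal trace is a constant $\varepsilon=\pm1$ on each side, and
$$1-|Y|\ge\mu\big((\psi_-,\psi_+)\big).\tag{7}$$

Perron's method, with the local half-disc barriers of [MRR, Lemma 17], gives solutions $u_n$ on $P$ with $|u_n|\le n$ and boundary values $\varepsilon n$. The cutoffs $\chi_i=\min(1,(i-s)_+)$ satisfy $\int|\nabla\chi_i|\to0$. Test $\operatorname{div}(V_{u_n}-Y)=0$ with $\chi_i$ times the truncation of $u_n$ at levels $\pm n'$. Let $i\to\infty$ and then $n'\uparrow n$. Since $V_u\cdot\nabla u\ge|\nabla u|-1$, we obtain
$$\int_P(1-|Y|)|\nabla u_n|+n\int_{\partial P}(1-\varepsilon V_{u_n}\cdot\nu)\le|P|.\tag{8}$$

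By (7), the graphs have bounded area over each compact subset of $P^\circ$. The monotonicity formula then bounds the local oscillation of $u_n$. So, modulo constants, a subsequence converges to a solution $u$. By (8),
$$V_u\cdot\nu=\varepsilon\ \text{ on }\partial P,\qquad\int_P(1-|Y|)|\nabla u|\le|P|.\tag{9}$$

This boundary condition determines $u$ up to a constant. Indeed, for a second solution $u'$, the field $V_u-V_{u'}$ vanishes continuously on $\partial P$. Test its divergence with $\chi_i\arctan(u-u')$, cut off near $\partial P$. In the limit, the nonnegative function $(V_u-V_{u'})\cdot\nabla(u-u')$ vanishes, so $\nabla u=\nabla u'$.

The function $\max(|u|,s)$ is proper and 1-Lipschitz on the graph. Testing (MSE) with $\chi_{L+1}$ times the truncation of $u$ at $\pm L$ shows that its sublevel set at height $L$ has area $O(L^2)$. So the graph is parabolic.

**Step 2: a balanced configuration exists.** Normalise $\min_Ab_\xi=0$ for all $\xi\in O$. By (1) and (6), we can choose $S_+$ so fine that $\ell<0$ for any two distinct points of a closed gap between consecutive points of $S_+$. In each gap $(\xi,\xi')$, the intermediate value theorem gives $\eta$ with $\ell(\xi,\eta)=\ell(\xi',\eta)$. Add a positive constant to $b_\eta$ to make both vanish. These points, chosen equivariantly, form $S_-$.

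Let $\zeta\in S_+\setminus\{\xi,\xi'\}$. Let $R_\xi$ be the ray to $\xi$ from a minimum point of $b_\xi|_A$. On this ray, $b_\zeta\ge b_\xi$. By linking, the geodesic $\eta\zeta$ meets $R_\xi\cup A\cup R_{\xi'}$ at some point $q$.

If $q\in A$, then $\ell(\eta,\zeta)\ge b_\eta(q)>0$. If $q\in R_\xi$, then $\ell(\eta,\zeta)\ge b_\eta(q)+b_\xi(q)>0$, since $q$ is not on the geodesic $\eta\xi$. The case $q\in R_{\xi'}$ is the same.

**Step 3: enlargement.** Start with a balanced configuration, and add $t>0$ to all its Busemann functions. In each gap, with endpoints $\xi\in S_+$ and $\eta\in S_-$, insert a negative point $\eta'$ and a positive point $\xi'$, in the order $\xi,\eta',\xi',\eta$. Take $\eta'$ to be the midpoint for a fixed invariant length on $O$. Using the intermediate value theorem, choose $\xi'$ and the normalisations so that
$$\ell(\xi,\eta')=\ell(\eta',\xi')=\ell(\xi',\eta)=0.$$
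Along a sequence $t\to0$, these data converge to a configuration with distinct points.

In the limit configuration, let $\zeta\ne\xi,\xi'$ be a positive point. The geodesic $\eta'\zeta$ crosses the old side $e=\xi\eta$ at a point $q$, where $b_{\eta'}(q)>-b_\xi(q)=b_\eta(q)$. Hence $\ell(\eta',\zeta)>\ell(\eta,\zeta)$. The symmetric statement holds for $\xi'$. Applying these once or twice shows that $\ell>0$ for every nonconsecutive pair of opposite signs involving a new point.

By visibility and (6), only finitely many orbits of pairs have $\ell\le1$, uniformly for small $t$. Old pairs have $\ell\ge2t$. So the new configuration is balanced for small $t$ in our sequence.

Let $P_t,\psi_t,Y_t,u_t$ be the corresponding objects from Step 1. The areas $|P_t|$ are bounded, by (2). In the limit configuration, $\psi_-<\psi_+$ on $P^\circ$. So (7) and (9) show that, modulo constants, $u_t$ subconverges on $P^\circ$.

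Along an old side $e$ we have $|\psi_t+b_\xi|\le t$, so $\int_e(1-\varepsilon Y_t\cdot\nu)\le2t$. The field $V_{u_t}-Y_t$ has zero normal trace on the other three sides of the new quadrilateral. The divergence theorem, with the cutoffs $\chi_i$, gives
$$\int_e(1-\varepsilon V_{u_t}\cdot\nu)\le2t.$$
So the limit satisfies the boundary condition in (9). By uniqueness, $u_t\to u$ smoothly on compact subsets of $P^\circ$, after adding constants.

**Step 4: the limit.** Iterate Step 3. The gaps are at least halved each time, so the domains exhaust $M$. As in Section 4, choose each $t$ so small that the solutions converge smoothly on compact sets and all previously chosen test functions keep their small Dirichlet integrals. The limit is a parabolic entire minimal graph. ∎

## 6. Proof of Theorem C

**The surface.** There is $h_0>0$ such that, for each $k\ge2$, some 3-regular graph on $2^k$ vertices has at least $h_0|F|$ edges leaving every set $F$ of at most half its vertices [Bo].

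For $n\ge0$, let $N_n$ be the least power of two that is at least $(n+3)^2$. Then $N_{n+1}/N_n\in\{1,2\}$. Let layer $n$ be such a graph on $N_n$ vertices. Join each vertex of layer $n+1$ to one parent in layer $n$, giving every parent $N_{n+1}/N_n$ children.

All degrees lie between $4$ and $6$. Replace each vertex of degree $d$ by a fixed hyperbolic sphere with $d$ geodesic boundary circles of length $1$, and glue along the edges. This gives a complete oriented hyperbolic surface $M$. Let $A_n$ be the union of the pieces in layer $n$, and put $B_n=A_0\cup\dots\cup A_n$.

Let $\varphi$ be compactly supported, and let $m_n$ be the average over layer $n$ of its means on the pieces. The Poincaré inequality on pairs of adjacent pieces gives
$$|m_{n+1}-m_n|^2\le CN_n^{-1}\int_{A_n\cup A_{n+1}}|\nabla\varphi|^2.$$
Since $\sum1/N_n<\infty$, we get $m_0^2\le C\int|\nabla\varphi|^2$. So $M$ is not parabolic.

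Expansion and the local Poincaré inequalities give, uniformly in $n$,
$$\int_{A_n}|\varphi-m|\le C\int_{A_n}|\nabla\varphi|\tag{10}$$
for $\varphi$ of bounded variation on $A_n$ with median $m$. There are also uniformly Lipschitz cutoffs $0\le\chi_n\le1$, equal to $1$ on $B_{n-1}$ and to $0$ off $B_n$.

Let $u$ be an entire solution, and put $V=V_u$. We show that its energy grows at most polynomially, and at least exponentially unless it vanishes.

**Polynomial growth.** Let $p_n(t)$ be the length of $\{u=t\}\cap B_n$, and put $\delta_n(t)=\int_{\{u=t\}\cap B_n}(1-|V|)$. By the coarea formula,
$$\int\delta_n\,dt=\int_{B_n}|\nabla u|(1-|V|)\le|B_n|.$$
Apply the divergence theorem to $\chi_nV$ on $\{u>t\}$ and on $\{u<t\}$. Together with (10), this gives, for almost every $t$,
$$p_{n-1}-\delta_{n-1}\le C\min\big(|A_n\cap\{u>t\}|,\,|A_n\cap\{u<t\}|\big)\le C'(p_n-p_{n-1}).$$
So $p_{n-1}\le\theta p_n+\delta_{n-1}$ for a fixed $\theta<1$, and also $p_{n-1}\le C|A_n|+\delta_{n-1}$.

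For almost every $t$ the series $\sum_j\theta^j\delta_j(t)$ converges, so $\theta^jp_{n+j}(t)\to0$. Iterating and integrating in $t$, we obtain
$$\int_{B_n}|\nabla u|\le\sum_{j\ge0}\theta^j|B_{n+j}|\le C(n+1)^3.\tag{11}$$

**Exponential growth.** Put $\sigma(a)=a/\sqrt{1+a^2}$, $\Psi(a)=a\sigma(a)$ and $E_n=\int_{B_n}\Psi(|\nabla u|)$. For $a,b\ge0$ and $0<\epsilon\le1$,
$$\Psi'(a)\le2\sigma(a),\qquad\sigma(a)b\le\epsilon\Psi(a)+\epsilon^{-1}\Psi(b).$$
The second inequality follows by treating $b\le\epsilon a$ and $b>\epsilon a$ separately.

Let $m$ be a median of $u$ on $A_n$. Apply (10) to $\operatorname{sgn}(u-m)\Psi(|u-m|)$ and absorb the $\epsilon$-term. This gives
$$\int_{A_n}\Psi(|u-m|)\le C\int_{A_n}\Psi(|\nabla u|).$$
Testing (MSE) with $\chi_n(u-m)$ now yields
$$E_{n-1}\le C\int_{A_n}|u-m|\,\sigma(|\nabla u|)\le C'(E_n-E_{n-1}).$$
If some $E_n$ were positive, $E_n$ would grow exponentially, contradicting (11). So $u$ is constant. ∎

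## 7. Proof of Theorem D

We use Runge's theorem, in the spirit of Jorge and Xavier [JX]. Gradients in this section are Euclidean.

Let $F=\psi+iu$ be holomorphic on the unit disc $\mathbb D$, let $\lambda>0$ be smooth, and put
$$g=d\psi^2+\lambda^2|dz|^2.$$
The graph of $u$ over $(\mathbb D,g)$ has metric $g+du^2=(|F'|^2+\lambda^2)|dz|^2$. So it is conformally $\mathbb D$, and its height function is harmonic. The Laplacian of the height is the vertical component of the mean curvature vector, and the normal of a graph is never horizontal. Hence the graph is minimal.

It remains to make $g$ complete and parabolic. Put $m=(1+|\nabla\psi|^2/\lambda^2)^{1/2}$. The $g$-Dirichlet integrand of a function $\chi$ is at most $m|\nabla\chi|^2\,dx\,dy$. Where $\chi$ is a function of $\psi$, it equals $m^{-1}|\nabla\chi|^2\,dx\,dy$.

Choose radii $0<a_1<b_1<a_2<b_2<\cdots\to1$, and let $A_k=\{a_k\le|z|\le b_k\}$. Fix smooth functions $\phi_k$ equal to $1$ near $(-\infty,\log a_k]$ and to $0$ near $[\log b_k,\infty)$. Choose $\delta_k>0$ so small that $\phi_k(\log|z|)$ has Euclidean energy less than $1/k$ on
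$$S_k=A_k\cap\{|\arg z|\le2\delta_k\}.$$
Let $L_k=A_k\setminus\{|\arg z|<\delta_k\}$. Fix a smooth cutoff $\zeta_k$ on $A_k$, supported in $L_k$ and equal to $1$ off $S_k$.

The set $\{|z|\le b_{k-1}\}\cup L_k$ has connected complement, and $\log z$ has a branch near $L_k$. By Runge's theorem, we can add at stage $k$ a polynomial that is arbitrarily small near $\{|z|\le b_{k-1}\}$ and makes the partial sum arbitrarily close to $\log z$ near $L_k$. We obtain a holomorphic $F$ on $\mathbb D$ for which $\|\psi-\log|z|\|_{C^1(L_k)}$ is as small as we prescribe, for every $k$.

If these errors are small enough, the function
$$\chi_k=\phi_k\big(\zeta_k\psi+(1-\zeta_k)\log|z|\big)$$
extends smoothly by $1$ on $\{|z|<a_k\}$ and by $0$ on $\{|z|>b_k\}$. Its Euclidean energy on $S_k$ is still less than $1/k$. On $A_k\setminus S_k$ it is a function of $\psi$, and $\nabla\psi\ne0$ there.

Choose a compact set $W_k$ in the interior of $A_k\setminus S_k$ with $\int_{A_k\setminus W_k}|\nabla\chi_k|^2<1/k$. Finally choose $\lambda$ so that:

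- on $W_k$ it is so small that $\int_{W_k}m^{-1}|\nabla\chi_k|^2<1/k$;
- on $S_k$ we have $\lambda\ge|\nabla\psi|$;
- on $\{b_k\le|z|\le a_{k+1}\}$ we have $\lambda\ge1/(a_{k+1}-b_k)$.

These conditions are compatible, because the upper and lower bounds are imposed on disjoint closed sets. The last one makes $g$ complete. The first two bound the $g$-energy of $\chi_k$ by $(1+\sqrt2)/k$, so $g$ is parabolic. Since $\mathbb D$ is diffeomorphic to $\mathbb R^2$, the theorem follows. ∎
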